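\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Diophantine sets defined by one equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over $\Z$, every diophantine set can be defined by a single equation.
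We characterize the commutative rings that share this property.
In particular, a normal domain has it if and only if its fraction field is not algebraically closed, which answers a question of Bhatt and Poonen.
We also prove that over a normal domain with algebraically closed fraction field, the integral points of a finitely presented scheme with irreducible generic fiber are Zariski dense in that fiber as soon as there is one.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a ring; rings are commutative throughout.
Following Bhatt and Poonen \cite{BP}, we say that $A\subset R^n$ is \defi{many-polynomial-diophantine} if it has the form
\[
 A=\{a\in R^n : f_1(a,x)=\cdots=f_r(a,x)=0 \textup{ for some } x\in R^m\}
\]
for polynomials $f_1,\ldots,f_r$ over $R$, and \defi{one-polynomial-diophantine} if one can take $r=1$.
Over $\Z$ the two notions agree, because a system can be replaced by a sum of squares.
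We will characterize the rings over which they agree.

The main theorem of \cite{BP} compares five notions of diophantine set.
For the two above, it says \cite[Theorem~1.4(b)]{BP} that they agree for all $n$ exactly when
\begin{equation}\label{E:origin}
 \textup{some $g\in R[x,y]$ has $(0,0)$ as its only zero in $R^2$.}
\end{equation}
This leaves the problem of deciding which rings satisfy \eqref{E:origin}.
A norm form shows that \eqref{E:origin} holds for a domain whose fraction field is not algebraically closed; see \cite[Lemma~1.2.3]{Shlapentokh} and \cite[Proposition~4.1]{BP}.
Bhatt and Poonen construct further examples, with any prescribed algebraically closed fraction field other than the fields $\overline{\F}_p$ \cite[Theorem~4.3]{BP}.
In the other direction, \eqref{E:origin} fails for algebraically closed fields.
They deduce from the theorems of Rumely \cite{Rumely} and Moret-Bailly \cite{MB} that it also fails for normal domains with fraction field $\overline{\Q}$ or $\overline{\F_p(t)}$ \cite[Proposition~4.4]{BP}.
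They ask whether any normal domain with algebraically closed fraction field can satisfy it \cite[Question~4.5]{BP}.

To treat all rings at once, we use the following terms.
\begin{itemize}
\item A polynomial $g\in R[x,y]$ is \defi{distinguished} if $g=y^n+xh(x,y)$ with $n\ge1$ and $\deg_y h\le n$. It need not be monic in $y$.
\item A \defi{plane branch} over a field $k$ is a $k$-algebra $D=k[[x,y]]/(W)$ with $W$ irreducible. A rational point $e$ of a $k$-scheme $X$ \defi{lies on a plane branch} if, for some such $D$, there is a nonconstant $k$-morphism $\Spec D\to X$ sending the closed point to $e$.
\item A ring $R$ is \defi{existentially closed} in a ring $S\supset R$ if every finite system of polynomial equations and inequations over $R$ that is solvable in $S$ is solvable in $R$.
\item Let $\pp$ be a prime of $R$, with residue field $\kappa(\pp)$. For a local $\kappa(\pp)$-algebra $D$ with maximal ideal $\mm_D$, make $R\oplus\mm_D$ an $R$-algebra by setting
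\[
 (r,m)(r',m')=(rr',\,rm'+r'm+mm').
\]
Call $\pp$ \defi{flexible} if $R$ is existentially closed in $R\oplus\mm_D$ for every plane branch $D$ over $\kappa(\pp)$. Geometrically, $\Spec(R\oplus\mm_D)$ is $\Spec R$ with the branch attached at $\pp$.
\end{itemize}

\begin{theorem}\label{T:main}
Let $R$ be a ring.
\begin{enumerate}[\upshape (a)]
\item The following are equivalent:
\begin{enumerate}[\upshape (i)]
\item For every $n$, every many-polynomial-diophantine subset of $R^n$ is one-polynomial-diophantine; that is, \eqref{E:origin} holds.
\item Some finitely presented $R$-scheme $X$ has exactly one $R$-point $e$, and for every prime $\pp$, the point $e_\pp$ of the fiber $X_{\kappa(\pp)}$ lies on a plane branch.
\item $R$ is reduced and has no flexible prime.
\item Some distinguished $g\in R[x,y]$ has $(0,0)$ as its only zero in $R^2$.
\end{enumerate}
\item Suppose that $\kappa(\pp)$ is perfect. Then the condition at $\pp$ in \textup{(ii)} says only that $e_\pp$ is not an isolated point of $X_{\kappa(\pp)}$. Also, $\pp$ is flexible if and only if $R$ is existentially closed in $R\oplus t\,\overline{\kappa(\pp)}[[t]]$.
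\end{enumerate}
\end{theorem}

\begin{remark}
Suppose that $R$ is a $\Q$-algebra, and that some system with fewer equations than unknowns has exactly one solution in $R$.
Then \eqref{E:origin} holds, by the implication (ii)$\Rightarrow$(i).
This is false in characteristic $p$.
In fact, neither simplification in (b) can be made at imperfect residue fields without destroying (a); see Proposition~\ref{P:imperfect}.
\end{remark}

For domains, the criterion takes a simpler form in every characteristic.

\begin{theorem}\label{T:domains}
For a domain $R$ with fraction field $K$, the following are equivalent:
\begin{enumerate}[\upshape (i)]
\item Condition \eqref{E:origin} fails.
\item $K$ is algebraically closed, and $R$ is existentially closed in $R[[t]]$.
\item For every finitely presented $R$-scheme $X$ with $X_K$ irreducible, $X(R)$ is empty or has Zariski dense image in $X_K$.
\item For every $f\in R[t,y]$ that is monic in $y$ with $f(0,y)$ a power of $y$, there is a nonzero $c\in R$ such that $f(c,y)$ is a product of monic linear factors in $R[y]$.
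\end{enumerate}
\end{theorem}

Our use of existential closedness, and its link with density, is modeled on Pop's theorem that a field $K$ is large if and only if it is existentially closed in $K((t))$ \cite{Pop}.
For the ring of all algebraic integers, the density statement (iii) follows from \cite{Rumely}.
We use no local-global principle, and so we need no restriction on the fraction field.

The substantial implication in Theorem~\ref{T:main} is (iii)$\Rightarrow$(iv).
Section~\ref{S:curve} constructs distinguished polynomials over a field, and Section~\ref{S:patching} patches them over $\Spec R$.
Sections \ref{S:comparing} and~\ref{S:domains} complete the proofs of the two theorems, and Section~\ref{S:examples} shows that hypotheses cannot be dropped.

We first derive the negative answer to the question of Bhatt and Poonen.

\begin{corollary}\label{C:normal}\hfill
\begin{enumerate}[\upshape (a)]
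\item If $R\ne0$ and every nonconstant monic polynomial over $R$ has a root in $R$, then \eqref{E:origin} fails.
\item A normal domain satisfies \eqref{E:origin} if and only if its fraction field is not algebraically closed.
\item An arbitrary product $\prod R_i$ of normal domains satisfies \eqref{E:origin} if and only if there is an integer $d$ such that every $\Frac R_i$ has a field extension of degree between $2$ and $d$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $g=y^n+xh$ be distinguished, and let $\ell(x)$ be its coefficient of $y^n$, so $\ell(0)=1$.
Fix $M>\deg\ell$.
A root $a\in R$ of $x^M-\ell(x)$ is a unit, since this polynomial has constant term $-1$.
Then $\ell(a)=a^M$ is a unit too, so $g(a,y)$ is a unit times a monic polynomial of degree $n$.
Thus, if $R\ne 0$ and all monic polynomials of degrees $M$ and $n$ have roots in $R$, then $g$ has a zero other than $(0,0)$.

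By Theorem~\ref{T:main}, this proves (a).
Part (b) follows from (a) and the norm form construction \cite[Proposition~4.1]{BP}.

For (c), suppose that the product satisfies \eqref{E:origin}, and take $g$ distinguished.
The image of $g$ over each $R_i$ has only the trivial zero.
Hence some monic polynomial over $R_i$ of degree $M$ or $n$ has no root in $R_i$, and by normality it has none in $\Frac R_i$.
So $d=\max(M,n)$ works.
Conversely, for each $i$, homogenize an irreducible polynomial over $\Frac R_i$ of degree between $2$ and $d$, and clear denominators.
The resulting forms have bounded degree, so they are the components of one polynomial over $\prod R_i$, whose only zero is $(0,0)$.
\end{proof}

\section{Replacing a branch by a distinguished curve}\label{S:curve}

In this section, $k$ is a field, $F_1,\ldots,F_r,H\in k[z_1,\ldots,z_N]$, and we consider the system
\begin{equation}\label{E:system}
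 F_1=\cdots=F_r=0,\qquad H\ne0.
\end{equation}

\begin{lemma}\label{L:perfect}
Consider the following statements:
\begin{enumerate}[\upshape (i)]
\item \eqref{E:system} has a solution with coordinates in $\mm_D$, for some plane branch $D$ over $k$.
\item \eqref{E:system} has a solution with coordinates in $t\,\overline{k}[[t]]$.
\item The origin is in the closure of the subscheme of $\Aff^N_k$ defined by \eqref{E:system}.
\end{enumerate}
Then \textup{(i)}$\Rightarrow$\textup{(ii)}$\Leftrightarrow$\textup{(iii)}.
If $k$ is perfect, all three are equivalent.
\end{lemma}

\begin{proof}
Each of (i) and (ii) implies (iii), because the generic point of a local domain specializes to the closed point.

Now assume (iii), with $k$ perfect.
If $H(0)\ne0$, the zero solution gives (i) and (ii).
Otherwise, choose an integral curve through $0$ on which the $F_j$ vanish and $H$ does not vanish identically.
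The completion of its normalization at a point above $0$ is $k$-isomorphic to $L[[t]]$ for a finite extension $L=k(\alpha)$, say of degree $n$.
We obtain a solution with coordinates in $tL[[t]]$, which gives (ii).
The subring $D=k[[x]][\alpha x]$ of $L[[x]]$ is a one-dimensional domain and a quotient of $k[[x,y]]$, so it is a plane branch.
Its maximal ideal contains $x^nL[[x]]$, so substituting $t=x^n$ gives (i).

For general $k$, statement (iii) persists over $\overline{k}$, and hence implies (ii).
\end{proof}

\begin{proposition}\label{P:curve}
Suppose that \eqref{E:system} has a solution with coordinates in $\mm_D$, for some plane branch $D$ over $k$.
Then there exist a distinguished $g\in k[x,y]$, a tuple $\phi=(\phi_1,\ldots,\phi_N)$ of elements of $x\,k[x,y]$, and an integer $M\ge 0$, such that in $k[x,y]$ we have
\begin{equation}\label{E:relations}
 F_1(\phi),\ldots,F_r(\phi)\in(g)\qquad\textup{and}\qquad x^M\in(g,H(\phi)).
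\end{equation}
\end{proposition}

\begin{proof}
Let $S$ be a $k$-algebra, and let $\pi\in S$.
By a \defi{solution over $(S,\pi)$} we mean an algebra $B=S[y]/(W)$, with $W$ monic of positive degree, together with an $N$-tuple $\zeta$ of elements of $\pi B$, such that all $F_j(\zeta)$ vanish and $H(\zeta)$ divides a power of $\pi$ in $B$.
If $S\to S'$ is a homomorphism of $k$-algebras and $\pi S'=(\pi')^qS'$ with $q\ge1$, then base change yields a solution over $(S',\pi')$.
We construct solutions over a sequence of rings, ending with a localization of $k[x]$.

\medskip
\emph{Step 1: A solution over $(k[[\pi]],\pi)$.}
Interchange $x$ and $y$ if necessary, and apply Weierstrass preparation.
This gives $D=k[[x]][y]/(W_0)$, where $W_0$ is monic of degree $n\ge1$ and $W_0\equiv y^n\pmod x$.
Let $\zeta$ be the given solution of \eqref{E:system}.
Since $D$ is a one-dimensional local domain, the nonzero element $H(\zeta)$ divides a power of $x$.
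The polynomial $W=\pi^{-n}W_0(\pi^n,\pi y)$ is monic with coefficients in $k[[\pi]]$.
Put $B=k[[\pi]][y]/(W)$.
The homomorphism $D\to B$ given by $x\mapsto\pi^n$ and $y\mapsto\pi y$ sends $\mm_D$ into $\pi B$, so the image of $\zeta$ is a solution.

\medskip
\emph{Step 2: A solution over the local ring of a curve.}
Write $\zeta=\pi\xi$ and $H(\zeta)\eta=\pi^\mu$ in $B$.
With $n$ and $\mu$ fixed, the conditions on a solution are polynomial equations over $k[\pi]$ in the coefficients of $W$ and the coordinates of $\xi_1,\ldots,\xi_N,\eta$ in the basis $1,y,\ldots,y^{n-1}$.
By Greenberg's theorem \cite[Theorem~1]{Greenberg}, a finite system of equations over $k[\pi]$ that is solvable in $k[[\pi]]$ is solvable in the henselization of $k[\pi]_{(\pi)}$.
Hence there is a solution over $(\OO_{\Gamma,P},\pi)$, where $\Gamma$ is a regular projective integral curve over $k$, the point $P$ is $k$-rational, and $\pi$ is a uniformizer at $P$.

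\medskip
\emph{Step 3: A solution over a finite \'etale $k[s]_{(s)}$-algebra.}
Let $m$ be a large integer that is nonzero in $k$.
By Riemann--Roch, some function on $\Gamma$ has polar divisor $mP$; let $t$ be its reciprocal.
The finite morphism $t\colon\Gamma\to\PP^1$ has only the point $P$ above $0$, so $\OO_{\Gamma,P}$ is finite over $k[t]_{(t)}$.
Write $t=\pi^mv$ with $v\in\OO_{\Gamma,P}^\times$, and put
\[
 E=\OO_{\Gamma,P}[w]/(w^m-v),\qquad s=\pi w.
\]
Then $s^m=t$, so $s$ is a nonzerodivisor lying in every maximal ideal of $E$.
Thus $E$ is a finite free algebra over $k[s]_{(s)}$.
Since $w$ is a unit, $sE=\pi E$.
It follows that we have a solution over $(E,s)$, and that
\[
 E/sE=k[w]/(w^m-v(P)).
\]
In particular $E$ has rank $m$, and $E/sE$ is generated by a root of a separable polynomial.

\medskip
\emph{Step 4: A solution over $(k[x]_{(x)},x)$ whose polynomial is a power of the variable modulo $x$.}
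Let $\OO=k[x]_{(x)}$, where $x$ is a new variable.
Put $d=mn$ and $q=d+n-1$.
Let $E'$ be the base change of $E$ along the map $k[s]_{(s)}\to\OO$ sending $s$ to $x^q$.
Then $B'=E'[y]/(W)$ is free of rank $d$ over $\OO$, and the coordinates of $\zeta$ lie in $x^qB'$.

The subring
\[
 B_1=E'[xy]=\bigoplus_{j<n}E'x^jy^j
\]
is also free of rank $d$, and it contains $x^{n-1}B'$.
The $k$-algebra $B_1/xB_1$ is generated by $w$ and the nilpotent element $xy$.
We claim that it is generated by $\theta=w+xy$.
Indeed, in $B_1/xB_1$, the element $\theta^m-v(P)$ is nilpotent.
By Hensel's lemma, the subalgebra $k[\theta]$ contains a root of the separable polynomial $T^m-v(P)$ that differs from $\theta$ by a nilpotent.
By uniqueness of such a root in $B_1/xB_1$, this root is $w$, which proves the claim.
Nakayama's lemma now shows that $1,\theta,\ldots,\theta^{d-1}$ is an $\OO$-basis of $B_1$.

Put $B_2=\OO[x\theta]$.
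Then $B_2\simeq\OO[u]/(G)$, where
\[
 G=u^d+c_1u^{d-1}+\cdots+c_d\qquad\textup{with } c_j\in x\OO.
\]
Moreover, $B_2\supset x^{d-1}B_1\supset x^{q-1}B'$.
Hence the coordinates of $\zeta$ lie in $xB_2$.
Multiplying a relation $H(\zeta)\eta=x^{\nu}$ in $B'$ by $x^{q-1}$ shows that $H(\zeta)$ divides a power of $x$ in $B_2$.
So $(B_2,\zeta)$ is a solution over $(\OO,x)$.

\medskip
\emph{Step 5: Removing denominators.}
Choose $\lambda\in k[x]$ with $\lambda(0)=1$ such that the last solution is defined over $(k[x,1/\lambda],x)$.
Let $\ell$ be a power of $\lambda$ so large that $\ell$ and all the $\ell c_j$ lie in $\lambda k[x]$.
Define
\[
 g=\ell^d\,G(x,\,y-x/\ell)=(\ell y-x)^d+\sum_{j=1}^d\ell^jc_j(\ell y-x)^{d-j}\in k[x,y].
\]
Then $g(0,y)=y^d$ and $\deg_yg=d$, so $g$ is distinguished.
Also $g\equiv(-x)^d\pmod\lambda$, and $x$ is prime to $\lambda$, so $\lambda$ is invertible modulo $g$.
The substitution $u=y-x/\ell$ therefore gives an isomorphism of $k[x]$-algebras
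\[
 k[x,1/\lambda][u]/(G)\simeq k[x,y]/(g).
\]
Representing each $\zeta_i$ by some $\phi_i\in x\,k[x,y]$, we obtain \eqref{E:relations}.
\end{proof}

\section{Patching distinguished polynomials}\label{S:patching}

\begin{lemma}\label{L:local}
Let $R$ be a reduced ring, and let $\pp$ be a prime that is not flexible.
Then there exist a finitely generated ideal $I_0\subset\pp$, an element $s\notin\pp$, and a distinguished $g_0\in R[x,y]$ with the following property:
if $a\in sR$ and $b\in R$ satisfy $g_0(a,b)=0$ and $I_0a=0$, then $a=0$.
\end{lemma}

\begin{proof}
By hypothesis, there are a plane branch $D$ over $\kappa(\pp)$ and a system
\begin{equation}\label{E:obstruction}
 F_1=\cdots=F_r=0,\qquad H_1\ne0,\ \ldots,\ H_m\ne0
\end{equation}
over $R$, in $N$ unknowns, that has a solution $\zeta$ in $R\oplus\mm_D$ but no solution in $R$.
After translating the unknowns by an element of $R^N$, we may assume that $\zeta$ has coordinates in $\mm_D$.
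Projecting to $R$ shows that $F_j(0)=0$ for all $j$.

The natural homomorphism $R\oplus\mm_D\to D$ has kernel $\pp\oplus0$.
Call an index $i$ \defi{exceptional} if $H_i(\zeta)$ lies in this kernel.
In that case $H_i(\zeta)=H_i(0)$ is a nonzero element of $\pp$.
Let $H$ be the product of the $H_i$ with $i$ not exceptional.
Since $D$ is a domain, $H(\zeta)$ is nonzero in $D$.

Proposition~\ref{P:curve} now provides $g$ and $\phi$ over $\kappa(\pp)$.
Replacing $x$ by $cx$ for a suitable nonzero $c\in R/\pp$, we may assume that their coefficients lie in $R/\pp$.
Lift them to a distinguished $g_0\in R[x,y]$ and to elements $\phi_i\in xR[x,y]$.
The field $\kappa(\pp)$ is the filtered colimit of the rings $(R/I_0)[1/s]$, with $I_0\subset\pp$ finitely generated and $s\notin\pp$.
So the relations \eqref{E:relations}, with $g_0$ in place of $g$, hold over one of these rings.
Enlarge $I_0$ so that it contains $H_i(0)$ for every exceptional $i$.

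Let $a$ and $b$ be as in the statement, and suppose that $a\ne0$.
We show that $z=\phi(a,b)$ solves \eqref{E:obstruction}, which is a contradiction.
Note that the coordinates of $z$ lie in $aR$.

Let $\qq$ be a prime of $R$.
If $a\in\qq$, then $F_j(z)\equiv F_j(0)=0\pmod\qq$.
If $a\notin\qq$, then $s\notin\qq$ and $I_0\subset\qq$, so \eqref{E:relations} holds over $\kappa(\qq)$.
Evaluating at $(a,b)$ then gives $F_j(z)\in\qq$ and $H(z)\notin\qq$.
Since $R$ is reduced, $F_j(z)=0$ for all $j$.
For the same reason, the second case occurs for some $\qq$, so $H_i(z)\ne0$ when $i$ is not exceptional.
Finally, if $i$ is exceptional, then $H_i(0)a=0$, so $H_i(0)H_i(z)=H_i(0)^2\ne0$.
\end{proof}

\begin{proposition}\label{P:patching}
If $R$ is reduced and has no flexible prime, then some distinguished $g\in R[x,y]$ has $(0,0)$ as its only zero in $R^2$.
\end{proposition}

\begin{proof}
Call an ideal $I$ \defi{good} if it is finitely generated and there is a distinguished $g$ such that, for $a,b\in R$,
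\[
 g(a,b)=0 \ \textup{ and }\ Ia=0\quad\Longrightarrow\quad a=0.
\]
The unit ideal is good, and so is any finitely generated ideal containing a good one.
It is enough to show that $(0)$ is good, since $g(0,b)=b^n$ vanishes only for $b=0$.

Suppose that $(0)$ is not good.
Since good ideals are finitely generated, Zorn's lemma gives an ideal $J$ that is maximal among those containing no good ideal.
Then $J\ne R$.
Let $\pp$ be a prime minimal over $J$, and take $I_0$, $s$, $g_0$ from Lemma~\ref{L:local}.
We have $\pp R_\pp=\sqrt{JR_\pp}$.
So after replacing $s$ by a multiple outside $\pp$, which preserves the conclusion of the lemma, we have $sI_0\subset\sqrt J$.
By maximality, $J+(s)$ contains a good ideal.
Hence there is a finitely generated $I\subset J$ such that $I+(s)$ is good and $sI_0\subset\sqrt I$.

Let $g_1$ be a distinguished polynomial showing that $I+(s)$ is good, and put
\[
 g(x,y)=g_0\bigl(sx,\,g_1(x,y)\bigr).
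\]
If $n_i=\deg_yg_i$, then $g(0,y)=y^{n_0n_1}$ and $\deg_yg\le n_0n_1$, so $g$ is distinguished.

Suppose that $g(a,b)=0$ and $Ia=0$.
Since $R$ is reduced, $\sqrt I\,a=0$, so $I_0sa=0$.
Lemma~\ref{L:local}, applied to the zero $(sa,g_1(a,b))$ of $g_0$, gives $sa=0$.
Then $g_1(a,b)^{n_0}=g(a,b)=0$, so $g_1(a,b)=0$.
Since $I+(s)$ annihilates $a$, we conclude that $a=0$.
Thus $I$ is good, contradicting $I\subset J$.
\end{proof}

\section{Comparing the conditions}\label{S:comparing}

To pass to affine schemes, we use the following special case of a theorem of Alper, Hall, Halpern-Leistner, and Rydh \cite[Theorem~1.2]{AHHR}.
If $Z$ is an affine closed subscheme of a quasi-separated scheme $U$, then there is an \'etale morphism $X'\to U$ with $X'$ affine such that $X'\times_UZ\to Z$ is an isomorphism.

An $R$-point $e$ of a finitely presented $R$-scheme $X$ is a closed immersion into some open $U\subset X$.
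So there is an \'etale morphism $X'\to X$, with $X'$ affine and finitely presented over $R$, such that $e$ has exactly one lift $e'\in X'(R)$.
We call $(X',e')$ an \defi{affine \'etale neighborhood} of $e$.

\begin{proof}[Proof of Theorem~\ref{T:main}]
(a) We prove a cycle of implications.

(i)$\Rightarrow$(ii):
Take $g$ as in \eqref{E:origin}, and let $X=\Spec R[x,y]/(g)$.
For each $\pp$, the image of $g$ in $\kappa(\pp)[[x,y]]$ is a nonunit, possibly zero, so it is divisible by an irreducible $W$.
This gives a plane branch through the origin.

(ii)$\Rightarrow$(iii):
Replace $X$ by an affine \'etale neighborhood of $e$.
It still has exactly one $R$-point.
The plane branches lift to it, since they are complete local rings.
So we may assume that $X$ is defined in $\Aff^N_R$ by $F_1,\ldots,F_r$, and that $e=0$.

For each $\pp$, the plane branch through $e_\pp$ gives a solution in $R\oplus\mm_D$ to the system $F_1=\cdots=F_r=0$, $z_i\ne0$, for some $i$.
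This system has no solution in $R$, so $\pp$ is not flexible.

Suppose that $R$ is not reduced, and choose $\epsilon\ne0$ with $\epsilon^2=0$.
Let $S=R/\Ann(\epsilon)$, a nonzero ring, and let $T$ be the $r\times N$ Jacobian matrix of $F_1,\ldots,F_r$ at $0$.
The origin is isolated in no fiber, so $T$ has rank less than $N$ over every residue field.
Its $N\times N$ minors therefore generate a nilpotent ideal, which is annihilated by some nonzero element of $S$.
McCoy's theorem \cite{McCoy} says that a matrix with this property has nonzero kernel in $S^N$.
If $v\in R^N$ represents a nonzero element of the kernel, then $\epsilon v$ is a nonzero point of $X(R)$, a contradiction.

(iii)$\Rightarrow$(iv):
This is Proposition~\ref{P:patching}.

(iv)$\Rightarrow$(i):
Statement (iv) is a special case of \eqref{E:origin}.

\medskip
(b) For the first assertion, embed an affine open neighborhood of $e_\pp$ in $\Aff^N_{\kappa(\pp)}$ with $e_\pp=0$, and apply Lemma~\ref{L:perfect} with $H=z_i$ for each $i$.

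For the second, consider a system \eqref{E:obstruction} over $R$ and a point $z^0\in R^N$.
It suffices to show that there is a solution above $z^0$ in $R\oplus\mm_D$ for some plane branch $D$ if and only if there is one for $D=\overline{\kappa(\pp)}[[t]]$.
Translate so that $z^0=0$.
We may assume that all $F_j(0)$ vanish, since otherwise there is no solution of either kind.
The inequations with $H_i(0)\ne0$ hold automatically; let $H$ be the product of the other $H_i$.
For either kind of $D$, the solutions above $0$ are exactly the solutions of \eqref{E:system}, viewed over $\kappa(\pp)$, with coordinates in $\mm_D$.
Now apply Lemma~\ref{L:perfect}.
\end{proof}

\section{Domains}\label{S:domains}

\begin{proof}[Proof of Theorem~\ref{T:domains}]
(i)$\Rightarrow$(ii):
The field $K$ is algebraically closed by \cite[Proposition~4.1]{BP}.
By Theorem~\ref{T:main}(a), there is a flexible prime $\pp$.
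A nonzero element of $\pp$ would be a zerodivisor in $R\oplus\mm_D$ but not in $R$, so $\pp=0$.
By Theorem~\ref{T:main}(b), $R$ is existentially closed in $R+tK[[t]]$, and hence in its subring $R[[t]]$.

(ii)$\Rightarrow$(i):
We use the classical rescaling behind Eisenstein's theorem on algebraic power series.
Let $g\in R[x,y]$ be nonzero with $g(0,0)=0$.
Let $\Gamma$ be the normalization of an irreducible component through $(0,0)$ of the curve $g=0$ over $K$, and let $P\in\Gamma(K)$ lie above $(0,0)$.
Embed the smooth affine curve $\Gamma$ in an affine space with coordinates $t,u_1,\ldots,u_m$, so that $P$ is the origin and the tangent line at $P$ is the $t$-axis.
On $\Gamma$ we then have relations $u_i=h_i(t,u)$ with $h_i\in(t,u)^2$, and the functions $x$ and $y$ are polynomials in $t,u$ without constant term.

After dividing all the coordinates $t,u_i$ by a suitable nonzero element of $R$, we may assume that all these polynomials have coefficients in $R$.
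The relations $u_i=h_i(t,u)$ show inductively that the expansions of the $u_i$ in the uniformizer $t$ have coefficients in $R$.
So the expansions of $x$ and $y$ form a nontrivial zero of $g$ in $R[[t]]^2$.
By (ii), there is one in $R^2$.

(i)$\Rightarrow$(iii):
As shown above, $K$ is algebraically closed and $R$ is existentially closed in $R+tK[[t]]$.
Let $e\in X(R)$, and let $U\subset X_K$ be open and nonempty.
Take an affine \'etale neighborhood $(X',e')$ of $e$, defined in $\Aff^N_R$ by $F_1,\ldots,F_r$, with $e'=0$.
The preimage $U'$ of $U$ is dense in $X'_K$, since \'etale morphisms are open.
Choose $H\in R[z_1,\ldots,z_N]$ that vanishes on $X'_K-U'$ but is not identically zero on some irreducible component of $X'_K$ through $0$.
By Lemma~\ref{L:perfect}, the system \eqref{E:system} is solvable in $R+tK[[t]]$, and therefore in $R$.
A solution in $R$ gives a point of $X(R)$ whose generic fiber lies in $U$.

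(iii)$\Rightarrow$(iv):
Let $n=\deg_y f$.
The identity $f(t,y)=\prod_{i=1}^n(y-b_i)$ defines a closed subscheme of $\Aff^{1+n}_K$, with coordinates $t,b_1,\ldots,b_n$.
This subscheme contains the origin, and is finite free of rank $n!$ over the $t$-line.
Let $V$ be an irreducible component through the origin; by flatness, $t$ is not identically zero on $V$.
Clearing denominators in equations for $V$ gives a finitely presented $R$-scheme $X$ with $X_K=V$ and $0\in X(R)$.
By (iii), some point of $X(R)$ has $t\ne0$.

(iv)$\Rightarrow$(i):
By Theorem~\ref{T:main}, it is enough to find a nontrivial zero of each distinguished $g$.
Take $n$, $\ell$, and $M$ as in the proof of Corollary~\ref{C:normal}, and let
\[
 B=R[t,x,y]/(x^M-t\ell(x),\,g).
\]
In $R[t,x]/(x^M-t\ell)$, the element $\ell$ divides $x^M$ and is $1$ modulo $x$, so it is a unit.
Thus $B$ is free of rank $Mn$ over $R[t]$.
Let $f(t,Y)$ be the product of the characteristic polynomials of $x$ and $y$ acting on $B$.
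Both elements are nilpotent in $B/tB$, so $f(0,Y)$ is a power of $Y$.

Take $c$ from (iv), and choose an $R$-homomorphism $B\to\overline K$ sending $t$ to $c$.
The images $a,b$ of $x,y$ are roots of $f(c,Y)$, so they lie in $R$.
Then $g(a,b)=0$, and the relation $a^M=c\,\ell(a)$ forces $a\ne0$.
\end{proof}

\begin{remark}
By Corollary~\ref{C:normal}(b), all four statements of Theorem~\ref{T:domains} hold for every normal domain with algebraically closed fraction field, that is, for the absolute integral closure of any domain.
They also hold for every subring $R$ of such a domain $R'$ that contains $cR'$ for some $c\ne0$.
Indeed, if $g$ satisfied \eqref{E:origin} for $R$, then $g(cx,cy)$ would satisfy it for $R'$.
\end{remark}

For completeness, we include the elementary reduction to domains for rings with finitely many minimal primes.

\begin{proposition}
A ring $R$ with finitely many minimal primes $\pp_1,\ldots,\pp_m$ satisfies \eqref{E:origin} if and only if it is reduced and every $R/\pp_i$ satisfies \eqref{E:origin}.
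A noetherian ring satisfies \eqref{E:origin} if and only if it is reduced and has no algebraically closed field as a direct factor.
\end{proposition}

\begin{proof}
By Theorem~\ref{T:main}, we may assume that $R$ is reduced.
Choose $c_i\in\bigcap_{j\ne i}\pp_j$ outside $\pp_i$.
If $g$ works for $R$, then $g(c_ix,c_iy)$ works for $R/\pp_i$.
Conversely, if $g_i\in R[x,y]$ has no constant term and works for $R/\pp_i$, then $\sum c_ig_i$ works for $R$.

The fraction field of a noetherian domain that is not a field has a nontrivial discrete valuation, so it is not algebraically closed.
Hence, for $R$ noetherian, $R/\pp_i$ fails \eqref{E:origin} exactly when it is an algebraically closed field.
In that case $\pp_i$ is both minimal and maximal, so $R/\pp_i$ is a direct factor of $R$.
Conversely, every direct factor that is a field is some $R/\pp_i$.
\end{proof}

\section{Two examples}\label{S:examples}

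The first example explains why Theorem~\ref{T:main} involves \emph{plane} branches.
Tuples of $p$th powers serve a similar purpose in the lower bounds for existential rank in \cite{DDF}.

\begin{proposition}\label{P:imperfect}
For every prime number $p$, there is a reduced $\F_p$-algebra $R$ for which \eqref{E:origin} fails, although both of the following hold:
\begin{enumerate}[\upshape (a)]
\item Some finitely presented $R$-scheme has exactly one $R$-point, and this point is isolated in no fiber.
\item There is no prime $\pp$ such that $R$ is existentially closed in $R\oplus t\,\overline{\kappa(\pp)}[[t]]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $k=\F_p(\alpha,\beta)$ with $\alpha,\beta$ indeterminates.
Let $k_1,k_2,\ldots$ list the simple finite extensions of $k$, each one infinitely often.
Let $R\subset\prod k_i$ be the ring of sequences that are eventually constant with value in $k$.

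Define $X\subset\Aff^3_R$ by $u^p=\alpha s^p$ and $v^p=\beta s^p$.
A nonzero point of $X(k_i)$ would give an embedding of $k(\alpha^{1/p},\beta^{1/p})$ in $k_i$.
This is impossible: that field is not a simple extension of $k$, whereas every subextension of a simple finite extension is simple.
Hence $X(R)=\{0\}$.
On the other hand, for every $\pp$, the scheme $X$ has the nonzero point $(s,u,v)=(t,\alpha^{1/p}t,\beta^{1/p}t)$ with coordinates in $t\,\overline{\kappa(\pp)}[[t]]$.
This proves (a) and (b).

Now let $g\in R[x,y]$ satisfy $g(0,0)=0$.
All but finitely many components of $g$ are equal to one polynomial $g_\infty\in k[x,y]$.
This polynomial has a nontrivial zero over some simple finite extension of $k$.
Indeed, if it does not involve $y$, take $(0,1)$.
Otherwise, choose $a\in k^\times$ with $g_\infty(a,y)$ nonconstant, and adjoin a root.
Placing this zero in a suitable late component, and $(0,0)$ in all the others, gives a nontrivial zero of $g$ in $R^2$.
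\end{proof}

The second example shows that normality cannot be weakened to seminormality in Corollary~\ref{C:normal}(b).
Recall that a domain $R$ is \defi{seminormal} if it contains every $b\in\Frac R$ with $b^2,b^3\in R$.

\begin{proposition}
There is a seminormal domain with algebraically closed fraction field over which $x+y+3xy$ has only the zero $(0,0)$.
\end{proposition}

\begin{proof}
Let $A_0=\Z$.
Given $A_n$, let $K_n$ be an algebraic closure of $\Frac A_n$, and put $A_{n+1}=A_n+s_nK_n[s_n]$ for a new indeterminate $s_n$.
Then $\Frac A_{n+1}=K_n(s_n)$, so the ring $R=\bigcup A_n$ has algebraically closed fraction field $\bigcup K_n$.

Suppose that $A_n$ is seminormal.
If $b\in K_n(s_n)$ and $b^2,b^3\in A_{n+1}$, then $b\in K_n[s_n]$ and $b(0)^2,b(0)^3\in A_n$.
Hence $b(0)\in\Frac A_n$, so $b(0)\in A_n$ and $b\in A_{n+1}$.
By induction every $A_n$ is seminormal, and therefore so is $R$.

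A unit of $A_{n+1}$ is constant in $s_n$, so it is a unit of $A_n$.
Thus $R^\times=\{\pm1\}$.
If $x+y+3xy=0$ in $R$, then $(1+3x)(1+3y)=1$, so $1+3x=\pm1$.
The value $-1$ would give $3(x+1)=1$, but $3$ is not a unit.
So $x=0$, and then $y=0$.
\end{proof}

\end{document}
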